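\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\conf}[1]{\mathscr{C}(#1)}
\newcommand{\pconf}[1]{\mathscr{C}^+(#1)}
\newcommand{\sconf}[1]{\mathscr{C}_{\cong}(#1)}
\newcommand{\sym}{\cong}
\newcommand{\imc}{\rightarrowtriangle}
\newcommand{\inter}{\circledast}
\newcommand{\id}{\mathrm{id}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\rep}[1]{\underline{#1}}
\newcommand{\wit}{\mathsf{wit}^+}
\newcommand{\match}{\mathsf{match}}
\newcommand{\coll}{{\textstyle\int}}
\newcommand{\card}[1]{|#1|}

\begin{document}
\title{Counting up to Symmetry with Matching Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
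Clairambault proved that counting the positive witnesses of strategies in thin
concurrent games turns deadlock-free composition into matrix multiplication,
when the middle game is representable. We give a short proof from the
definitions.

It rests on a single count. Between two symmetry classes of opposing
strategies, the number of pairs of configurations that agree in the game is
determined by the orders of three symmetry groups. The witnesses of each of the
two strategies, and those of their composite, are all pairs of this kind, so
the theorem comes down to multiplying two fractions. The argument also gives
the correcting factor for games that are not representable, and allows weights
in any continuous semiring.
\end{abstract}

\section{Introduction}

In \emph{thin concurrent games} \cite{ccw}, a program is an event structure
displayed over a game, and \emph{symmetries} record which executions differ
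only in their copy indices. In the \emph{weighted relational model}
\cite{lmmp}, a program is just a matrix. To pass from the first to the second,
Clairambault \cite{count} assigns to a strategy $\sigma$ from $A$ to $B$ a
matrix $\coll\sigma$, indexed by symmetry classes of configurations of $A$ and
$B$. Its entries count certain configurations of $\sigma$, the \emph{positive
witnesses}. The main theorem of \cite{count} is that
\begin{equation}\label{eq:goal}
(\coll(\tau\odot\sigma))_{\x_A,\x_C}
 = \sum_{\x_B} (\coll\sigma)_{\x_A,\x_B}\cdot(\coll\tau)_{\x_B,\x_C}
\end{equation}
whenever $\sigma$ and $\tau$ do not deadlock and $B$ is \emph{representable}.

Why is this not immediate? A witness of $\sigma$ and a witness of $\tau$ agree
in $B$ only up to symmetry, and the result of synchronizing them depends on
which symmetry is used. The proof in \cite{count} therefore decorates witnesses
with symmetries, builds two mutually inverse reindexing operations on decorated
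witnesses, and finally divides out the decorations. It draws on three results
of \cite{ccw}: the weak bipullback property, the factorization of symmetries
into positive and negative parts, and the action of negative symmetries on
strategies. To our knowledge, the later proofs by Clairambault and Paquet
\cite{cp} and, for thin spans of groupoids, by Clairambault and Forest
\cite{cf24}, also go through a bijection between decorated witnesses. Other
work collapses strategies to distributors \cite{cop,pw}, where the symmetries
are retained.

Our proof starts from the observation that \emph{a positive witness is already
an interaction}. The game, equipped with its positive symmetries only, is a
legitimate opponent for $\sigma$, and the positive witnesses of $\sigma$ are
its matches against one symmetry class of that opponent. So all three matrices
in \eqref{eq:goal} count the same kind of object, and one formula computes them
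all: if $X$ and $Y$ are symmetry classes of two opponents over a class $Z$ of
the game, then, barring deadlocks, they form
\[
\frac{g(Z)}{g(X)\,g(Y)}
\]
matching pairs, where $g$ is the order of the symmetry group. Of the three
results of \cite{ccw} listed above only the first is needed, and we prove it
here. Decorated witnesses and the reindexing operations between them are not
needed at all.

What we contribute is this reduction; its ingredients have precedents.
Lemma~\ref{lem:pcov} is standard \cite{count,hdr}. Lemma~\ref{lem:sync} is the
weak bipullback property \cite[Lemma~3.23]{ccw}, with uniqueness on the nose as
in \cite{count}, and the idea of its inductive proof is from \cite{ccw}.
Regarding the polarized symmetries as pre-strategies (Lemma~\ref{lem:test}) is
part of the very definition of thin groupoids \cite{cf23}. The formula above is
an instance of the groupoid cardinality of a weak pullback \cite{bd,bhw}.
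Finally, expressions for the entries of $\coll\sigma$ as weighted sums over
symmetry classes, akin to \eqref{eq:wx} below, appear in \cite{cp,cf24}.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:match}
counts matching pairs, and Section~\ref{sec:collapse} deduces \eqref{eq:goal}.
Section~\ref{sec:epilogue} reads two extensions off the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Games and strategies}

The setting is that of \cite{ccw,count}. We assume the basic vocabulary of
event structures, and spell out every axiom on symmetry that is used.

We write $\conf{E}$ for the finite configurations of an event structure $E$,
and $\imc$ for immediate causality. A \emph{map} $f$ sends configurations to
configurations and is injective on each. It therefore \emph{reflects causality}
within a configuration: $fe\le fe'$ implies $e\le e'$, because the image of the
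down-closure of $e'$ is down-closed.

A \emph{symmetry family} on $E$ is a set of bijections between configurations,
called \emph{symmetries} and written $\theta:x\sym_E y$. It contains the
identities and is closed under composition, inverse and restriction to
sub-configurations. Moreover, if $\theta:x\sym_E y$ and
$x\subseteq x'\in\conf{E}$, then $\theta$ \emph{extends} to a symmetry with
domain $x'$. By restriction, symmetries are order-isomorphisms. Events carry
polarities, which maps and symmetries preserve. We write
$\theta\subseteq^p\theta'$ if $\theta'$ extends $\theta$ by events of polarity
$p$ only.

The set of symmetry classes of configurations is $\sconf{E}$. Let $g(x)$ be the
order of the finite group of symmetries $x\sym_E x$. If $x$ and $y$ lie in the
same class $X$, there are exactly $g(x)=g(y)$ symmetries from $x$ to $y$; we
also call this number $g(X)$. In a parallel composition $E\parallel F$ all
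structure is componentwise, so that $g(X\parallel Y)=g(X)\,g(Y)$.

\begin{definition}
A \textbf{thin concurrent game (tcg)} $A$ is an event structure with polarities
and a symmetry family $\sym_A$ containing two further symmetry families, the
\emph{positive} $\sym_A^+$ and the \emph{negative} $\sym_A^-$, such that:
\begin{itemize}
\item[\textup{(G1)}] a symmetry that is both positive and negative is an
identity;
\item[\textup{(G2)}] for $p\in\{+,-\}$, if $\theta$ is in $\sym_A^p$ and
$\theta\subseteq^p\theta'$ with $\theta'$ in $\sym_A$, then $\theta'$ is in
$\sym_A^p$.
\end{itemize}
The \textbf{dual} $A^\perp$ reverses polarities and exchanges $\sym_A^+$ with
$\sym_A^-$.
\end{definition}

For $a\in\conf{A}$, we write $g_+(a)$ and $g_-(a)$ for the numbers of positive
and of negative symmetries from $a$ to itself.

\begin{definition}
A \textbf{pre-$\sim$-strategy} on a tcg $A$ is a map $\sigma:S\to A$, from an
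event structure with polarities and a symmetry family, which sends each
symmetry $\varphi:x\sym_S y$ to a symmetry
$\sigma\varphi:\sigma x\sym_A\sigma y$ and is:
\begin{itemize}
\item \emph{$\sim$-receptive:} if $x\in\conf{S}$ extends $x_0\in\conf{S}$ by
one negative event and $\varphi_0$ is a symmetry with domain $x_0$, then every
symmetry with domain $\sigma x$ extending $\sigma\varphi_0$ is $\sigma\varphi$
for a unique symmetry $\varphi\supseteq\varphi_0$ with domain $x$;
\item \emph{thin:} any symmetry $\varphi$ of $S$ such that
$\id_x\subseteq^+\varphi$ for some $x\in\conf{S}$ is an identity.
\end{itemize}
\end{definition}

Both conditions can be checked componentwise, so pre-$\sim$-strategies are
closed under $\parallel$. \emph{Strategies} (the $\sim$-strategies of
\cite{ccw}) are particular pre-$\sim$-strategies. The only further property of
them that we use is \emph{courtesy}: if $s\imc s'$ with $s$ positive, then
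$\sigma s\imc\sigma s'$. A strategy \emph{from $A$ to $B$} is a strategy
$\sigma:S\to A^\perp\parallel B$. For $x\in\conf{S}$ we then write
$\sigma x=x_A\parallel x_B$.

\subsection{Composition and deadlocks}

A bijection $f:x\simeq y$ between configurations of two event structures is
\emph{secured} if the relation ``$e<e'$ or $fe<fe'$\,'' on $x$ is acyclic.

\begin{definition}\label{def:deadlock}
Strategies $\sigma:S\to A^\perp\parallel B$ and $\tau:T\to B^\perp\parallel C$
\textbf{do not deadlock} if, for all $x\in\conf{S}$, $y\in\conf{T}$ and
$\theta_B:x_B\sym_B y_B$, the bijection
\[
x\parallel y_C \;\simeq\; x_A\parallel x_B\parallel y_C
\;\simeq\; x_A\parallel y_B\parallel y_C \;\simeq\; x_A\parallel y
\]
induced by $\sigma$, $\theta_B$ and $\tau$ is secured.
\end{definition}

We recall how composition is constructed \cite{ccw}. The configurations of the
\emph{interaction} $T\inter S$ correspond to the pairs $(x,y)$ with $x_B=y_B$
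for which the above bijection, with $\theta_B=\id$, is secured. The events of
such a configuration may be identified with those of
$m=x_A\parallel x_B\parallel y_C$. Its causal order is generated by the orders
$<_\sigma$ and $<_\tau$ that $m$ inherits from $x\parallel y_C$ and from
$x_A\parallel y$. The \emph{composition}
$\tau\odot\sigma:T\odot S\to A^\perp\parallel C$ keeps only the \emph{visible}
events, those over $A$ or $C$. Hence taking down-closures identifies the
configurations of $T\odot S$ with those of $T\inter S$ whose maximal events are
all visible, and it leaves the maximal events unchanged.

A configuration of a strategy is \emph{$+$-covered} if its maximal events are
all positive. The set $\pconf{S}$ of these is a union of symmetry classes.

\begin{lemma}\label{lem:pcov}
If $\sigma$ and $\tau$ do not deadlock, there is a bijection
\[
\pconf{T\odot S}\;\simeq\;\{(x,y)\in\pconf{S}\times\pconf{T}\mid x_B=y_B\}\,,
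\]
and the configuration corresponding to $(x,y)$ has image $x_A\parallel y_C$.
\end{lemma}
\begin{proof}
With no deadlocks, every pair $(x,y)$ with $x_B=y_B$ gives a configuration $m$
of the interaction. We must show that the maximal events of $m$ are all visible
and positive if and only if $x$ and $y$ are $+$-covered.

Let $x$ and $y$ be $+$-covered. A maximal event of $m$ is maximal, hence
positive, in whichever of $x$ and $y$ it occurs. It cannot be over $B$, where
$\sigma$ and $\tau$ see opposite polarities. So it is visible and positive.

Conversely, suppose that $x$ has a negative maximal event $e$; the case of $y$
is symmetric. As $e$ is not both visible and positive, it suffices to show that
it is maximal in $m$. It is maximal for $<_\sigma$, hence also for the order of
the game on $m$, since $\sigma$ reflects causality. If it had an immediate
successor $e'$ for $<_\tau$, we would get the contradiction that $e<e'$ in the
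game. This is by definition if $e$ is over $A$, and by courtesy if $e$ is over
$B$, as $e$ is then positive for $\tau$.
\end{proof}

\subsection{Witnesses and representability}

For each tcg $A$ and each $\x_A\in\sconf{A}$, fix a representative
$\rep{\x}_A\in\x_A$. Following \cite{count}, the \emph{positive witnesses} of a
strategy $\sigma$ from $A$ to $B$ are
\[
\wit_\sigma(\x_A,\x_B)=\{x\in\pconf{S}\mid x_A\sym_A^-\rep{\x}_A
\text{ and } x_B\sym_B^+\rep{\x}_B\}\,,
\]
and its \emph{collapse} is
$(\coll\sigma)_{\x_A,\x_B}=\card{\wit_\sigma(\x_A,\x_B)}$. Cardinals are taken
in $\mathbb{N}\cup\{+\infty\}$, with $0\cdot(+\infty)=0$.

A configuration $b$ of a tcg $B$ is \emph{canonical} if every symmetry
$b\sym_B b$ can be written in exactly one way as $\theta_+\circ\theta_-$ with
$\theta_+:b\sym_B^+b$ and $\theta_-:b\sym_B^-b$. In that case
\begin{equation}\label{eq:canonical}
g(b)=g_+(b)\,g_-(b)\,.
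\end{equation}
The game $B$ is \emph{representable} if every symmetry class has a canonical
member, and the representatives $\rep{\x}_B$ are then taken to be canonical.

\section{Counting matching pairs}\label{sec:match}

In this section, $\sigma:S\to A$ and $\tau:T\to A^\perp$ are
pre-$\sim$-strategies on dual games. Given $x\in\conf{S}$ and $y\in\conf{T}$,
call $\theta:\sigma x\sym_A\tau y$ \emph{secured} if the bijection $x\simeq y$
that it induces is secured. Call $\sigma$ and $\tau$ \textbf{compatible} if
this holds for all $x$, $y$ and $\theta$.

\subsection{Synchronization}

A secured symmetry can be absorbed by the two players in exactly one way. Each
move is reindexed by the player who owns it, and the other player follows.

\begin{lemma}\label{lem:sync}
Let $x\in\conf{S}$, $y\in\conf{T}$, and let $\theta:\sigma x\sym_A\tau y$ be
secured. There is exactly one pair of symmetries $(\varphi,\psi)$ of $S$ and
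$T$, with domains $x$ and $y$, such that $\sigma\varphi=\tau\psi\circ\theta$.
\end{lemma}
\begin{proof}
By induction on $\card{x}$, the empty case being trivial. By securedness, there
are $s$ maximal in $x$ and $t$ maximal in $y$ with $\theta(\sigma s)=\tau t$.
They have opposite polarities. The statement is invariant under exchanging
$\sigma$ with $\tau$ and $\theta$ with $\theta^{-1}$, so we may assume $s$
positive and $t$ negative.

Removing $s$ and $t$, the symmetry $\theta$ restricts to a secured symmetry
$\theta_0$, which by induction has a unique solution $(\varphi_0,\psi_0)$. Any
solution for $\theta$ restricts to one for $\theta_0$, so it must extend
$(\varphi_0,\psi_0)$.

Now $\varphi_0$ extends to a symmetry $\varphi$ with domain $x$. If $\varphi'$
is another such extension, then $\varphi'\circ\varphi^{-1}$ is a positive
extension of an identity, so $\varphi'=\varphi$ by thinness. Next,
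$\sigma\varphi\circ\theta^{-1}$ is a symmetry with domain $\tau y$ extending
$\tau\psi_0$. By $\sim$-receptivity, it equals $\tau\psi$ for a unique
$\psi\supseteq\psi_0$ with domain $y$.
\end{proof}

\subsection{A double count}

A class $X\in\sconf{S}$ is \emph{over} $Z\in\sconf{A}$ if $\sigma x\in Z$ for
one, hence every, $x\in X$. The \emph{matching pairs} of $X\in\sconf{S}$ and
$Y\in\sconf{T}$ form the set
\[
\match(X,Y)=\{(x,y)\in X\times Y\mid\sigma x=\tau y\}\,.
\]

\begin{proposition}\label{prop:count}
If $\sigma$ and $\tau$ are compatible, and $X$ and $Y$ are both over $Z$, then
\[
\card{\match(X,Y)}=\frac{g(Z)}{g(X)\,g(Y)}\,.
\]
\end{proposition}
\begin{proof}
Fix $x\in X$ and $y\in Y$. Let $P$ be the set of all pairs of symmetries
$\varphi:x\sym_S x'$ and $\psi:y\sym_T y'$ whose codomains satisfy
$\sigma x'=\tau y'$. Sorting these by their codomains gives
$\card{P}=\card{\match(X,Y)}\cdot g(X)\,g(Y)$. On the other hand,
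Lemma~\ref{lem:sync} says that
$(\varphi,\psi)\mapsto(\tau\psi)^{-1}\circ\sigma\varphi$ is a bijection from
$P$ to the set of symmetries $\sigma x\sym_A\tau y$. Hence $\card{P}=g(Z)$.
\end{proof}

\section{The collapse theorem}\label{sec:collapse}

\subsection{Games as opponents}

For a tcg $A$, let $A_-$ be $A$ equipped with its negative symmetries only, and
set $A_+=(A^\perp)_-$. Thus the symmetries of $A_+$ are the positive symmetries
of $A$.

\begin{lemma}\label{lem:test}
The identity maps $A_-\to A$ and $A_+\to A^\perp$ are pre-$\sim$-strategies.
\end{lemma}
\begin{proof}
By duality it is enough to treat $A_-$. Here $\sim$-receptivity is (G2) for
$p=-$. For thinness, if $\id_x\subseteq^+\theta$ with $\theta$ negative, then
$\theta$ is also positive by (G2), so it is an identity by (G1).
\end{proof}

We denote these two pre-$\sim$-strategies by $A_-$ and $A_+$ as well. For
$a\in\conf{A}$ and $p\in\{+,-\}$, the symmetry class of $a$ in $A_p$ is
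$[a]_p=\{a'\mid a'\sym_A^p a\}$, and $g([a]_p)=g_p(a)$.

\subsection{Witnesses as matching pairs}

Fix strategies $\sigma:S\to A^\perp\parallel B$ and
$\tau:T\to B^\perp\parallel C$ that do not deadlock, and classes
$\x_A,\x_B,\x_C$ with representatives $a,b,c$. For $X\in\sconf{S}$ over
$\x_A\parallel\x_B$ and $Y\in\sconf{T}$ over $\x_B\parallel\x_C$, set
\begin{align*}
W(X)&=\{x\in X\mid x_A\in[a]_-,\ x_B\in[b]_+\}\,,\\
W(Y)&=\{y\in Y\mid y_B\in[b]_-,\ y_C\in[c]_+\}\,,\\
W(X,Y)&=\{(x,y)\in X\times Y\mid x_A\in[a]_-,\ x_B=y_B,\ y_C\in[c]_+\}\,.
\end{align*}

\begin{lemma}\label{lem:block}
These three sets are finite, and
\[
\card{W(X)}\cdot\card{W(Y)}=\frac{g(b)}{g_+(b)\,g_-(b)}\cdot\card{W(X,Y)}\,.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:test}, each line below opposes two pre-$\sim$-strategies on
dual games. The bijections just add components determined by $x$ and $y$; for
instance, the last one is $(x,y)\mapsto(x\parallel y_C,\;x_A\parallel y)$.
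\begin{align*}
W(X)&\simeq\match(X,\ [a]_-\parallel[b]_+)
 &&\text{for $\sigma$ against $A_-\parallel B_+$,}\\
W(Y)&\simeq\match(Y,\ [b]_-\parallel[c]_+)
 &&\text{for $\tau$ against $B_-\parallel C_+$,}\\
W(X,Y)&\simeq\match(X\parallel[c]_+,\ [a]_-\parallel Y)
 &&\text{for $\sigma\parallel C_+$ against $A_-\parallel\tau$.}
\end{align*}

Each of these pairs is compatible. In the first two lines the opponent has the
causal order of the game, which maps and symmetries reflect. So the relation
required to be acyclic is just the causal order of $S$, or of $T$. In the third
line, a symmetry $\theta_A\parallel\theta_B\parallel\theta_C$ induces the
bijection of Definition~\ref{def:deadlock} for $\theta_B$, precomposed with
$\id\parallel\theta_C$ and postcomposed with $\theta_A\parallel\id$. These two
are order-isomorphisms, so the composite is secured.

Proposition~\ref{prop:count} therefore gives
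\begin{align}
\card{W(X)}&=\frac{g(a)\,g(b)}{g(X)\cdot g_-(a)\,g_+(b)}\,,\label{eq:wx}\\[1ex]
\card{W(Y)}&=\frac{g(b)\,g(c)}{g(Y)\cdot g_-(b)\,g_+(c)}\,,\label{eq:wy}\\[1ex]
\card{W(X,Y)}&=\frac{g(a)\,g(b)\,g(c)}{g(X)\,g_+(c)\cdot g_-(a)\,g(Y)}\,.
\label{eq:wxy}
\end{align}
Multiply \eqref{eq:wx} by \eqref{eq:wy} and compare with \eqref{eq:wxy}.
\end{proof}

\subsection{Summing up}

\begin{theorem}[Clairambault \cite{count}]\label{thm:main}
Let $A,B,C$ be tcgs with $B$ representable. Let $\sigma$ from $A$ to $B$ and
$\tau$ from $B$ to $C$ be strategies that do not deadlock. Then for all
$\x_A\in\sconf{A}$ and $\x_C\in\sconf{C}$,
\[
(\coll(\tau\odot\sigma))_{\x_A,\x_C}
 =\sum_{\x_B\in\sconf{B}}(\coll\sigma)_{\x_A,\x_B}\cdot(\coll\tau)_{\x_B,\x_C}\,.
\]
\end{theorem}
\begin{proof}
Given $\x_B\in\sconf{B}$, let $X$ range over the classes of $+$-covered
configurations of $S$ over $\x_A\parallel\x_B$, and $Y$ over those of $T$ over
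$\x_B\parallel\x_C$. Then
\begin{align}
\wit_{\tau\odot\sigma}(\x_A,\x_C)
 &\simeq\biguplus_{\x_B}\,\biguplus_{X,Y}W(X,Y)\label{eq:s1}\\
 &\simeq\biguplus_{\x_B}\,\biguplus_{X,Y}W(X)\times W(Y)\label{eq:s2}\\
 &=\biguplus_{\x_B}\wit_\sigma(\x_A,\x_B)\times\wit_\tau(\x_B,\x_C)\,.
 \label{eq:s3}
\end{align}
Here \eqref{eq:s1} is Lemma~\ref{lem:pcov}, with pairs sorted by symmetry
classes. In \eqref{eq:s2}, corresponding summands are finite sets of the same
size, by Lemma~\ref{lem:block} and \eqref{eq:canonical}. Step \eqref{eq:s3} is
the definition of witnesses. Taking cardinals concludes.
\end{proof}

All divisions took place within one pair $(X,Y)$, where everything is finite,
so infinite coefficients need no separate treatment. Nothing was assumed about
the representatives in $A$ and $C$.

\section{Epilogue: canonicity and weights}\label{sec:epilogue}

\paragraph{Without canonicity.}
Representability served only to remove the factor
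$d(b)=g(b)/(g_+(b)\,g_-(b))$ from Lemma~\ref{lem:block}. This factor is itself
a number of matching pairs. Indeed $B_-$ and $B_+$ are compatible, since
symmetries are order-isomorphisms, so Proposition~\ref{prop:count} gives
\[
d(b)=\bigl|\,[b]_-\cap[b]_+\bigr|\,.
\]
By (G1), the map $(\theta_+,\theta_-)\mapsto\theta_+\circ\theta_-$ on
endosymmetries of $b$ is always injective, so $d(b)=1$ exactly when $b$ is
canonical. Summing Lemma~\ref{lem:block} along \eqref{eq:s1} shows that for
\emph{any} tcg $B$ and \emph{any} representatives, strategies that do not
deadlock satisfy
\[
(\coll(\tau\odot\sigma))_{\x_A,\x_C}
 =\sum_{\x_B\in\sconf{B}}
 \frac{(\coll\sigma)_{\x_A,\x_B}\cdot(\coll\tau)_{\x_B,\x_C}}{d(\rep{\x}_B)}\,,
\]
where $+\infty$ divided by a positive integer is $+\infty$.

\paragraph{With weights.}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $+$-covered
configurations carry weights $v_\sigma(x)$ and $v_\tau(y)$ in a continuous
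semiring, invariant under symmetry. Give the configuration $(x,y)$ of the
composite the weight $v_\sigma(x)\cdot v_\tau(y)$, and let the entries of the
collapse be the total weights of the sets of witnesses. The weight is constant,
with the same value, on $W(X,Y)$ and on $W(X)\times W(Y)$. So the bijection
\eqref{eq:s2} preserves weights, and \eqref{eq:goal} follows by distributivity.
The weighted collapse of \cite{cp} is stated for semirings with \emph{integer
division}, in which positive integer multiples can be cancelled. For the
preservation of composition this hypothesis can be dropped, as our only
cancellations take place in $\mathbb{N}$.

\begin{thebibliography}{99}

\bibitem{bd}
J.~C. Baez and J.~Dolan.
From finite sets to Feynman diagrams.
In \emph{Mathematics Unlimited: 2001 and Beyond}. Springer, 2001.

\bibitem{bhw}
J.~C. Baez, A.~E. Hoffnung and C.~D. Walker.
Higher dimensional algebra VII: Groupoidification.
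\emph{Theory and Applications of Categories}, 24(18):489--553, 2010.

\bibitem{ccw}
S.~Castellan, P.~Clairambault and G.~Winskel.
Thin games with symmetry and concurrent Hyland-Ong games.
\emph{Logical Methods in Computer Science}, 15(1:18), 2019.

\bibitem{count}
P.~Clairambault.
Learning to count up to symmetry.
arXiv:2006.05080, 2020.

\bibitem{hdr}
P.~Clairambault.
\emph{Causal Investigations in Interactive Semantics}.
Habilitation thesis, Aix-Marseille Universit\'e, 2024.

\bibitem{cf23}
P.~Clairambault and S.~Forest.
The cartesian closed bicategory of thin spans of groupoids.
In \emph{LICS}, 2023. arXiv:2301.11860.

\bibitem{cf24}
P.~Clairambault and S.~Forest.
An analysis of symmetry in quantitative semantics.
In \emph{LICS}, 2024. arXiv:2401.17483.

\bibitem{cop}
P.~Clairambault, F.~Olimpieri and H.~Paquet.
From thin concurrent games to generalized species of structures (extended
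version).
\emph{Logical Methods in Computer Science}, 21(4:12), 2025.

\bibitem{cp}
P.~Clairambault and H.~Paquet.
The quantitative collapse of concurrent games with symmetry.
arXiv:2107.03155, 2021.

\bibitem{lmmp}
J.~Laird, G.~Manzonetto, G.~McCusker and M.~Pagani.
Weighted relational models of typed lambda-calculi.
In \emph{LICS}, 2013.

\bibitem{pw}
H.~Paquet and G.~Winskel.
Concurrent strategies as Street fibrations.
In \emph{MFPS}, 2026. arXiv:2609.37815.

\end{thebibliography}

\end{document}
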